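# A short computer-free proof of the structure theorem for graphs with no $W_4$ immersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeVos and Malekian characterized the 3-edge-connected, internally 4-edge-connected graphs with no immersion of the wheel $W_4$, both with and without a prescribed hub. Their proof uses an auxiliary structure theorem, a computer search on up to eight vertices, and Mader's splitting theorem. We prove both characterizations by hand, including all sporadic graphs. The only outside tools are Menger's theorem and the submodularity of cuts.

## 1. Introduction

Graphs are finite and loopless, and may have parallel edges. An *immersion* of $H$ in $G$ maps the vertices of $H$ injectively to vertices of $G$, and the edges of $H$ to edge-disjoint paths with the corresponding ends.

In a graph $G=(V,E)$, let $e(X,Y)$ count the edges between disjoint sets $X$ and $Y$. Let $d(X)=e(X,V\setminus X)$ count the *boundary edges* of $X$. The graph is *internally 4-edge-connected* if $d(X)\ge4$ whenever $|X|,|V\setminus X|\ge2$. We write $G/X$ for the graph obtained by identifying $X$ to one vertex and deleting loops. Vertices are called *even*, *odd* or *cubic* according to their degree.

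A set $X$ is *tight* if $d(X)=4$. A *chain* is a set of at least two vertices of degree 4 that induces a doubled path. Chains are tight, with two boundary edges at each end.

### The theorems

Fix a *root* $x$ and put $U=V\setminus\{x\}$. Edges at $x$ are *legs*, and $m(Y)=e(x,Y)$ for $Y\subseteq U$. A *wheel* is an immersion of $W_4$ with hub $x$. Equivalently, it consists of four *terminals* in $U$, a closed trail through them (the *rim*), and a path from $x$ to each terminal (the *spokes*), all edge-disjoint. The rim may pass through $x$.

Let $B$ be the graph on $x,z,y_1,y_2,y_3$ with two edges $xy_i$ and one edge $y_iz$ for each $i$. There are three types of obstruction.

**Type I.** There are tight sets $Y_3\subset Y_4\subset\dots\subset Y_{|U|-1}\subset U$ with $|Y_i|=i$.

**Type II.** $d(x)=5$, and $U$ is partitioned into a set $W$ of size 1 or 2 and one or two *arms*. An arm is either

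- a sequence $s_1,\dots,s_k$ ($k\ge1$) of vertices of degree 4 such that $xs_1\cdots s_k$ is a doubled path and $e(s_k,W)=2$; or
- a single vertex of degree 6 with three legs and three edges to $W$.

**Type III.** $G$ arises from $B$ in one of three ways.

- **(IIIa)** Add any set of edges, none joining $x$ to $z$, so that each $y_i$ still has degree at most 4. If $z$ now has degree 4, its double edge may be replaced by a doubled path.
- **(IIIb)** Add an edge $xz$.
- **(IIIc)** Add an edge $xy_1$ and an edge $y_1z$.

**Theorem 1 (rooted form).** *Let $G$ be 3-edge-connected and internally 4-edge-connected, with at least five vertices and a root $x$ of degree at least 4. Then $G$ has no wheel if and only if it has type I, II or III.*

A root of degree 3 is, of course, never a hub.

**Theorem 2 (unrooted form).** *Let $G$ be 3-edge-connected and internally 4-edge-connected, with at least five vertices. Then $G$ has no $W_4$ immersion if and only if one of the following holds.*

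- *(a) $G$ is cubic.*
- *(b) $G=B$.*
- *(c) $G$ arises from $B$ by replacing the edge $y_3z$ with a doubled path of length at least one.*
- *(d) $G$ consists of two disjoint chains, each with at least three vertices, and an edge from each end of one to each end of the other.*
- *(e) $G/W$ is a doubled cycle for some set $W$ of one or two vertices. Equivalently, $V\setminus W$ is a chain.*

In particular, if $G$ has at least six vertices and no chain of three vertices, then $G$ has no $W_4$ immersion exactly when it is cubic. Also, the simple graphs underlying (b)–(e) are subdivisions of $K_{2,3}$ or of graphs on at most four vertices, so they have tree-width at most 3.

### Previous work and what is new

Belmonte, Giannopoulou, Lokshtanov and Thilikos [1] proved that the non-cubic graphs in Theorem 2 have bounded tree-width. The exact characterizations are due to DeVos and Malekian [2, Theorems 1.2, 3.1 and 4.1], who use the rooted one to describe the graphs with no $K_{3,3}$ immersion [3].

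Our chains are their "chains of sausages", and our types I and II are their types 1 and 2. Type III takes the place of their types 3 and 4. Those two types, and cases (b)–(d), are specified in [2] by drawings. We derive the descriptions above without using the drawings.

The proof in [2] is the only one I know. It first proves a structure theorem for a family $D_m$ of graphs with two roots. It then checks the rooted theorem by computer on up to eight vertices, starting from about 72,500 rooted simple graphs of order eight. Finally, it deduces the unrooted theorem by a further induction using Mader's theorem. Dvořák and Hruška [4] gave another computer-assisted proof of the $K_{3,3}$ theorem, which bypasses the $W_4$ theorem.

**What is new here is the proof.** It needs no computer, no $D_m$ theorem and no splitting theorem. Theorem 1 is proved by a single induction, in which the sporadic graphs emerge from one cut argument on five vertices. Theorem 2 follows without further induction.

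Several elementary ideas are taken from [2]: shortening chains, deleting an edge and suppressing its ends, contracting a vertex into a neighbour that receives half its edges, and counting terminals along nested cuts. The device in Step 1, which replaces one side of a 4-edge-cut by a triple edge, appears in [4].

## 2. The three types have no wheel

A set $Y\subseteq U$ containing $k$ terminals of a wheel needs $k+2$ boundary edges if $1\le k\le3$, and four if $k=4$. So a tight subset of $U$ never contains exactly three terminals.

**Type I.** The set $Y_{|U|-1}$ contains at least three terminals and $Y_3$ contains at most three. So some $Y_i$ contains exactly three, which is impossible.

**Type II.** A wheel uses an even number of legs, so we may delete an unused leg $f$. Remove from $U$ the vertices of the arms that $f$ does not enter, one at a time and in order along each arm. All the resulting sets are tight in $G-f$, so no terminal is ever removed. What remains is $W$ and at most one arm. That arm is a single vertex or has only three boundary edges in $G-f$, so it contains at most one terminal. This leaves room for only three terminals.

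**Type III.** A spoke cannot pass through a terminal of degree at most 4.

In (IIIa), a chain contains at most two terminals, since otherwise a subchain contains exactly three. So either $|U|=4$, or the terminals are two vertices of the doubled path and the two $y_i$ outside it. In both cases one terminal is separated from $x$ by the other three, which have degree at most 4. Its spoke cannot exist.

In (IIIb), all spokes must be single edges. The rim is then a closed trail in $K_{2,3}$ through all three vertices of degree 2, which is impossible.

In (IIIc), the spoke to $z$ must be $xy_1z$. Replacing it by an edge gives a wheel in (IIIb).

## 3. Tools

A rooted graph is *admissible* if $d(Y)\ge3$ for every nonempty $Y\subseteq U$, and $d(Y)\ge4$ when $|Y|\ge2$. For $|U|\ge4$, this is exactly the hypothesis of Theorem 1. An admissible graph is *thick* if no proper subset of $U$ with at least three vertices is tight.

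We use submodularity, $d(X)+d(Y)\ge d(X\cap Y)+d(X\cup Y)$, and the fact that $d(X)$ has the parity of the number of odd vertices in $X$. We also use the identity
$$d(U\setminus Y)=d(x)+d(Y)-2m(Y)\qquad(Y\subseteq U).\tag{1}$$

A vertex $z\in U$ *leans on* $w\in V$ if $e(z,w)\ge d(z)/2$. It is *heavy* if it leans on $x$. By (1), this means $d(U-z)\le d(x)$.

### Three reductions

To *split off* edges $uv,vw$ is to replace them by an edge $uw$. Each reduction below turns an admissible graph $G$ into an admissible graph immersed in $G$ with the same root. So none of them creates a wheel.

**(R1)** *If $z$ leans on $w$, form $G/\{z,w\}$. This preserves thickness.*

To obtain the immersion, split off each other edge at $z$ with its own edge $zw$, and delete $z$.

**(R2)** *If $Y\subseteq U$ is tight and $|Y|\ge2$, form $G/(V\setminus Y)$. If $Y$ also contains a vertex $v$ of degree at least 4, we may instead form $G/Y$.*

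Menger's theorem gives four edge-disjoint paths from $x$ to $Y$, or to $v$, respectively. Each uses exactly one boundary edge of $Y$, so they give the immersion.

**(R3)** *Suppose $G$ is thick and no vertex leans on another. Let $f$ be an edge, not a leg if $d(x)=4$. Form $G\ominus f$ by deleting $f$ and suppressing vertices of degree 2.*

We check admissibility. Every vertex of $U$ has at least three distinct neighbours, so no loops arise and all degrees stay at least 3. If $\{a,b\}\subseteq U$ is tight and $k=e(a,b)$, then $k\ge1$ and $d(a),d(b)\ge2k+1$. This forces $a$ and $b$ to be cubic.

Suppose a set $Y'$ of at least two non-root vertices has at most three boundary edges in $G\ominus f$. Add each suppressed vertex with a neighbour in $Y'$ in $G-f$, obtaining a set $Y$ with $d_{G-f}(Y)\le3$. Then $Y$ is tight in $G$ and $f$ is a boundary edge of $Y$, so $Y\ne U$. By thickness, $Y=Y'$ is a pair, and so both its vertices are cubic. But then the end of $f$ in $Y$ was suppressed, a contradiction.

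### Small graphs

**Lemma 3.** *Let $F$ be a 2-edge-connected graph with two to five vertices and no $K_{2,3}$ subgraph. Then every block of $F$ has a Hamilton cycle, where two parallel edges count as a cycle.*

*Proof.* Suppose a longest cycle of a block misses a vertex. That vertex lies on a path joining two vertices of the cycle and otherwise avoiding it. These two vertices are not consecutive, by maximality. This gives a subdivision of $K_{2,3}$ on at most five vertices, which is $K_{2,3}$ itself. ∎

The union of one Hamilton cycle from each block is a spanning closed trail. We call it a *tour*.

**Lemma 4.** *A thick graph with $|U|=4$ and $d(x)=4$ has a wheel.*

*Proof.* Put $H=G[U]$ and $b(Y)=m(Y)-|Y|$, so $b(U)=0$. Every nonempty proper $Y\subset U$ has $d(Y)\ge|Y|+2$. Applying this to $Y$ and to $U\setminus Y$ gives
$$d_H(Y)\ge2+|b(Y)|.\tag{2}$$
By Menger's theorem, a tour $C$ of $H$ is the rim of a wheel if
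$$d_{H-E(C)}(Y)\ge|b(Y)|\quad\text{for all }Y\subseteq U.\tag{3}$$
It suffices to check (3) for *bonds*, the cuts with both sides connected. Indeed, the cut of $Y$ is a disjoint union of bonds, with sides $Y_j$ satisfying $b(Y)=\sum_j\pm b(Y_j)$.

A bond lies in one block. So $C$ uses at most two of its edges, unless $C$ is a 4-cycle whose diagonal pairs are the sides of the bond. That exception requires $H\supseteq K_4$. In every other case (2) gives (3).

Suppose $H\supseteq K_4$. Choose $y\in U$ with $b(y)$ maximum, and let $P_1,P_2,P_3$ be the pairs containing $y$. Since $b\ge-1$ at every vertex and $b(U)=0$, each $b(P_i)\ge0$. Moreover,
$$\sum_i\bigl(d_H(P_i)-b(P_i)\bigr)=2|E(H)|-2b(y)\ge2\bigl(d_H(y)+3-b(y)\bigr)\ge10.$$
So $d_H(P_i)\ge4+b(P_i)$ for some $i$. A 4-cycle with $P_i$ as a diagonal pair satisfies (3). ∎

Let $Y\subseteq U$ be tight, with boundary edges labelled $e_1,e_2,f_1,f_2$. A *routing* of $Y$ consists of three edge-disjoint trails formed from edges meeting $Y$. The first enters $Y$ by $f_1$ and leaves by $f_2$. The other two enter by $e_1$ and $e_2$, and end at distinct vertices of $Y$ on the first trail.

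**Lemma 5.** *In an admissible graph, a tight triple $Y\subseteq U$ that is not a chain has a routing for every labelling.*

*Proof.* We first claim that a tight set $Y\subseteq U$ of size 2 or 3 has a routing unless $e_1,e_2$ enter it at the same vertex of degree at most 4.

Form $F$ from $G[Y]$ by attaching $f_1,f_2$ to a new vertex $p$. Outside the stated exception, admissibility makes $F$ 2-edge-connected. A tour $C$ of $F$ gives the first trail. If $e_1,e_2$ enter at distinct vertices, we are done. Otherwise they enter at a vertex $c$ with $d_F(c)\ge3$, and it suffices to extend $e_2$ by an edge of $F-E(C)$ at $c$. If there were no such edge, $c$ would lie in several blocks, with exactly two edges in each. A component of $F-c$ avoiding $p$ would then have only two boundary edges in $G$. This proves the claim.

Now let $Y$ be a tight triple with no routing. Then $e_1,e_2$ enter at a vertex $c$ of degree at most 4. Since $d(Y-c)\ge4$, the vertex $c$ has degree 4, its other two edges go to $Y-c$, and $Y-c$ is tight.

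A routing of $Y-c$, with these two edges in place of $e_1,e_2$, would extend to $Y$. So they enter at the same vertex $b$, with $4\ge d(b)=d(\{b,c\})\ge4$. The third vertex has degree $8-2k$, where $k\ge2$ counts the boundary edges of $Y-c$ at $b$. Hence $k=2$ and $Y$ is a chain. ∎

### Properties of the three types

Call an admissible graph with $|U|\ge4$ *exceptional* if it has type I, II or III. The following facts are read off from the definitions.

**(E1)** An exceptional graph has a heavy vertex. A thick one has at least two, unless it has type II with a single arm, which is then a tight pair.

**(E2)** An exceptional graph with $d(x)=4$ has type I. As $U$ is also tight, all vertices outside $Y_3$ are even. So there are at most two odd vertices.

**(E3)** A thick exceptional graph either has $d(x)=5$ and type II, or has $d(x)\ge6$, type III and $|U|=4$. In the latter case, a vertex with exactly one leg can only be $z$ in (IIIb), where $d(x)=7$.

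## 4. Proof of Theorem 1

Section 2 proves one direction. For the other, suppose $G$ is admissible, has $|U|\ge4$, has no wheel, and is not exceptional. Choose $G$ with $|V|$ minimum, and then with $|E|$ minimum. Every smaller admissible graph with at least four non-root vertices and no wheel is exceptional.

### Step 1. $G$ is thick.

If $Y\subsetneq U$ is tight and $|Y|\ge4$, then $G/(V\setminus Y)$ has type I by (R2) and (E2). So $Y$ can be shrunk to a triple through tight sets, one vertex at a time. Since $G$ does not have type I, it follows that
$$\text{no set }U-y\text{ is tight.}\tag{4}$$
It also follows that we need only exclude a tight triple $Y\subset U$. By (4), such a triple has $|U\setminus Y|\ge2$.

*Suppose $Y$ is a chain.* Contract its middle vertex into an end by (R1), obtaining an exceptional graph $G'$. The merged vertex has the same degree and legs as that end. So by (1) and (4), $G'$ does not have type I.

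We recover $G$ by lengthening a double edge between two non-root vertices of degree 4 into a doubled path. In type III, such an edge occurs only on the doubled path allowed in (IIIa). In type II, $W$ contains an odd vertex, so such an edge meets an arm, and lengthening it lengthens the arm. Either way $G$ is exceptional, a contradiction.

*Suppose $Y$ is not a chain.* By parity $Y$ contains an even vertex, so $G/Y$ has no wheel by (R2). Let $v$ be the contracted vertex, and form $G^+$ by joining a new vertex $a$ to $v$ with three edges. This graph is admissible and has $|U|-1\ge4$ non-root vertices.

A wheel in $G^+$ must have both $a$ and $v$ as terminals, since otherwise it gives a wheel in $G/Y$. Two boundary edges of $\{a,v\}$ then belong to their spokes, and the other two belong to the rim. By Lemma 5 we can complete this wheel inside $Y$ to a wheel in $G$. So $G^+$ has no wheel, and is exceptional.

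However, $G^+$ does not have type II, since it has two odd non-root vertices $a,v$. It does not have type III, since $a$ has only one neighbour. Finally, removing $a$ or $v$ from its set of non-root vertices leaves at least seven boundary edges, so type I would contradict (4). This proves Step 1.

### Step 2. $d(x)\ge5$.

Suppose $d(x)=4$. By Lemma 4, $|U|\ge5$. No vertex is heavy, by (4). No vertex leans on a vertex of $U$, by (R1) and (E3). So (R3) applies to every edge of $G[U]$, and every vertex of $U$ has at least three distinct neighbours.

If all vertices of $U$ are odd, then $|U|\ge6$. For any edge $f$ of $G[U]$, the graph $G\ominus f$ then has at least four odd vertices, contrary to (E2). So $U$ contains an even vertex.

Let $z\in U$ be any even vertex, and let $y\in U$ be any neighbour of $z$. Then $G\ominus zy$ is exceptional, so it has a heavy vertex. That vertex is even, by (1) and admissibility, so it is not $z$. It must be $y$, or a vertex that gained a leg when $y$ was suppressed. In both cases *$y$ is odd in $G$ and has a leg*.

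Consequently $G$ has as many odd vertices as $G\ominus zy$, which is at most two. Every even vertex of $U$ has three distinct neighbours among $x$ and the odd vertices. So it is adjacent to $x$ and to both odd vertices. Now every vertex of $U$ has a leg, contrary to $|U|>d(x)$.

### Step 3. If $|U|=4$, then $d(x)=5$.

Suppose $|U|=4$ and $d(x)\ge6$. Then
$$\sigma(Y):=d(Y)-|Y|-2\ge0\qquad(\emptyset\ne Y\subseteq U).$$
Let $Z$ be the set of vertices of $U$ with no leg.

Suppose first that $Z=\emptyset$. Remove one leg at each vertex of $U$, to serve as spokes. The remaining graph $F$ is 2-edge-connected and has no closed trail through all of $U$. By Lemma 3, it contains $K_{2,3}$. Adding any edge to $K_{2,3}$ creates a spanning closed trail, so $F=K_{2,3}$. Also $d_F(x)=3$, since otherwise $F[U]$ is a 4-cycle. So $G$ is (IIIb), a contradiction.

Hence $Z\neq\emptyset$. Call a nonempty $Y\subsetneq U$ *dangerous* if $\sigma(Y)\le1$. We claim:

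> $(*)$ For each edge $yz$ with $y\in U\setminus Z$ and $z\in Z$, some dangerous set contains $y$ but not $z$.

Splitting off $xy,yz$ lowers $d(Y)$ by 2 for the sets $Y\subseteq U$ that contain $y$ but not $z$, and changes no other $d(Y)$. If $(*)$ fails, the result is thick and $z$ has exactly one leg in it. By (E3) it is (IIIb), so $G$ is (IIIc). This contradiction proves $(*)$.

A dangerous set $Y$ cannot contain $U\setminus Z$, since then $d(Y)=d(x)+d(U\setminus Y)\ge9$. So $|Z|\le2$ by $(*)$.

*Case $|Z|=2$.* For $y\in U\setminus Z$, put $k(y)=d(y)-e(y,Z)$. We claim that $k(y)\ge3$ implies $e(y,Z)\le1$. Write $Z=\{z,z'\}$ with $e(y,z)\ge e(y,z')$. Then $d(\{y,z'\})\ge k(y)+d(z')\ge6$, so $\{y,z'\}$ is not dangerous. If $e(y,Z)>0$, then $(*)$ makes $\{y\}$ dangerous, so $d(y)\le4$. The claim follows.

Write $U\setminus Z=\{y,y'\}$ with $m(y)\ge3$. Then $e(y,Z)\le1$. Since $5\le d(U-y)=k(y')+e(y,Z)$, also $e(y',Z)\le1$. So $d(Z)\le2$, a contradiction.

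*Case $Z=\{z\}$.* A dangerous $Y\subseteq U-z$ satisfies
$$0\le\sigma(Y+z)=\sigma(Y)-1+d(z)-2e(z,Y).$$
So $e(z,Y)\le d(z)/2$, with equality only if $\sigma(Y+z)=0$.

Suppose two such sets $Y,Y'$ cover the neighbours of $z$. Then equality holds for both, $d(z)$ is even, and $X=Y\cap Y'$ has no edge to $z$. Submodularity gives $\sigma(X+z)=0$. But $\sigma(X+z)=d(z)-3+d(X)-|X|\ge1$.

So the cover given by $(*)$ needs three sets. Therefore $z$ is adjacent to all three other vertices $y_1,y_2,y_3$ of $U$, and each $\{y_i\}$ is dangerous, that is, $d(y_i)\le4$.

If $m(y_1)=1$, then $d(x)\ge6$ lets us assume $m(y_3)=3$. Then $d(U-y_3)\ge5$ forces $m(y_2)=3$, and so $d(\{y_1,z\})=3$, which is impossible. Hence every $y_i$ has at least two legs. Now $G$ is (IIIa), a contradiction.

### Step 4. $G$ has a heavy vertex.

Suppose it has none.

If $|U|=4$, then $d(x)=5$, and every triple in $U$ has $\sigma\ge1$. So the nonempty proper subsets with $\sigma=0$ are cubic vertices and tight pairs. Each has $m(Y)\le|Y|$: for a vertex because it is not heavy, and for a pair by (1). Distinct tight pairs are disjoint, by submodularity. These sets therefore meet at most four legs in total. Deleting some other leg leaves a thick graph, which has a wheel by Lemma 4.

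So $|U|\ge5$. If a vertex $z$ leans on $w\in U$, then $G/\{z,w\}$ is thick and exceptional. The merged vertex lies in no tight pair of non-root vertices, because $G$ is thick. By (E1), some other vertex is heavy, and it is heavy in $G$ too.

Thus no vertex leans on another. For any leg $f$, the graph $G\ominus f$ is then exceptional and still has no heavy vertex. This contradicts (E1).

### Step 5. $d(x)\ge6$.

Suppose $d(x)=5$. Call $S\subseteq U$ *balanced* if $d(S)=2m(S)$, or equivalently $d(U\setminus S)=5$. By thickness, every heavy vertex $y$ is balanced.

If a heavy $y$ lies in a tight pair $\{y,w\}\subset U$, then the pair has at most two legs by (1). So $m(y)=2$, $d(y)=4$ and $m(w)=0$. Also $d(w)=2e(y,w)$, which forces $e(y,w)=2$ and $d(w)=4$. The pair is thus unique, and is a balanced chain. Let $A_y$ be this pair if it exists, and let $A_y=\{y\}$ otherwise. By thickness,
$$\text{a balanced set that contains a heavy }y\text{ and has two legs lies in }A_y.\tag{5}$$

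For a heavy $y$, delete one leg at $y$ and contract $A_y$. The result is admissible, by thickness and the choice of $A_y$. It is immersed in $G$, since $y$ leans on $w$ when $A_y=\{y,w\}$. Its root has degree 4, and the vertex $A_y$ is odd. Either it has just three non-root vertices, or (E2) applies and places $A_y$ in $Y_3$.

In both cases we obtain a partition
$$U=A_y\cup S_y\cup W_y,\qquad|W_y|=2,$$
where $S_y$, possibly empty, is ordered so that all its initial segments are balanced in $G$. By (1), $4\le d(W_y)=5-2e(A_y,S_y)$. Hence
$$e(A_y,S_y)=0.\tag{6}$$

If $S_y=\emptyset$, then $A_y$ is a pair and $G$ has type II. So $S_y$ has a first vertex, which is heavy and has at least two legs. Then $m(y)\le3$, and $A_y$ is an arm with respect to $W_y$. If $|S_y|=1$ or $m(S_y)=2$, then $S_y$ is an arm too, by (5) and (6), and again $G$ has type II. Therefore *every* heavy $y$ has $m(S_y)=3$ and $m(y)=2$.

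Fix a heavy $y$, and let $y'$ be the first vertex of $S_y$. These two vertices have two legs each. The fifth leg ends at a third vertex $t$, which lies in both $S_y$ and $S_{y'}$.

Let $P$ be the segment of $S_y$ before $t$. By (5), $P\subseteq A_{y'}$. Since $P$ and $P+t$ are balanced, $d(t)=2(1+e(t,P))$. So $t$ has an edge to $A_{y'}$. This contradicts (6) for $y'$.

### Step 6. The final contradiction.

We now have $d(x)\ge6$ and $|U|\ge5$.

**(i) A vertex $y$ with $m(y)>d(y)/2$ is cubic and has exactly two legs.**

If $y$ has a neighbour in $U$, split off all but one of its edges to $U$ with legs at $y$. Otherwise, split off a leg at $y$ with a leg at another vertex. In both cases, then delete all but two of the remaining legs at $y$.

Now $y$ has two legs and one other edge. For $Y\subseteq U-y$, the value $d(Y)$ is unchanged and $d(Y+y)\ge d(Y)+1$. So the new graph is thick, with root degree at least 6. By (E3) it is not exceptional. It has $|E|-m(y)+2$ edges, so minimality gives $m(y)=2$, and hence $d(y)=3$.

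**(ii) Some heavy vertex $y$ has $d(U-y)\ge6$.**

Otherwise every heavy $y$ has $d(U-y)=5<d(x)$. By (1) and (i), every heavy vertex is cubic with two legs, and $d(x)=6$. Fix a heavy $y$. Then $G/\{x,y\}$ has type II.

The first vertex of each arm is even, so it is not heavy in $G$. It must therefore be the unique neighbour of $y$ in $U$. So there is only one arm, which is a chain $s_1s_2$ by (E1). By (R1), $G/\{s_1,s_2\}$ is thick and exceptional. Its root has degree 6, and its merged vertex has exactly one leg. This contradicts (E3).

**(iii) $G$ has a wheel.**

Take $y$ as in (ii). By (E3), $G/\{x,y\}$ has five vertices and contains $B$. So $U=\{y,z,y_1,y_2,y_3\}$, and each $y_i$ has an edge to $z$ and two edges to $\{x,y\}$. Also $m(y)\ge\max\{2,e(y,U-y)\}$, and $y$ has a neighbour in $U$ by (i).

*If $y$ is adjacent to no $y_i$*, then it is adjacent to $z$. Use the rim $xyzy_1xy_2zy_3x$. The spokes are second legs at $y,y_1,y_2,y_3$.

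*If $y$ is adjacent to at least two of them*, say $y_1$ and $y_2$, use the rim $yy_1zy_2y$. Each $y_i$ still has an unused edge to $\{x,y\}$, and at most $m(y)-2$ of these three edges end at $y$. Extend those to $x$ by legs. Together with $y_3z$, this gives spokes to $y_1,y_2,z$, and a leg remains for $y$.

*If $y$ is adjacent to exactly one of them*, say $y_1$, use the rim $xyy_1zy_3x$ and the spokes $xy$, $xy_3$ and $xy_2z$. We need one more spoke, to $y_1$, and we are free to interchange $y_2$ and $y_3$.

- If $y_1$ has a leg, use it. Otherwise $e(y,y_1)\ge2$.
- If $m(y)\ge3$, use $xyy_1$. Otherwise $y$ has exactly two legs, two edges to $y_1$, and no other edges.
- If $y_1$ is adjacent to $y_2$ or $y_3$, say $y_2$, use $xy_2y_1$.
- In the remaining case, $d(\{y,y_1\})\ge4$ gives a second edge $y_1z$. Also $d(\{y,y_1,z\})\ge5$ gives a third edge from $z$ to $\{x,y_2,y_3\}$, which we may assume ends at $x$ or $y_2$. Use $xzy_1$ or $xy_2zy_1$.

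So $G$ has a wheel. This contradiction proves Theorem 1. ∎

## 5. Proof of Theorem 2

Put $n=|V|$. Taking complements, a root has type I exactly when it lies in tight sets
$$X_2\subset X_3\subset\dots\subset X_{n-3},\qquad|X_i|=i.\tag{7}$$

**Sufficiency.** Cubic vertices cannot be hubs, and the vertex $x$ in (b) and (c) has type III. Every other vertex lies in one of the specified chains, or in $W$ in case (e). For such a root, build the sets (7) by first growing within that chain, or within $W$. In (d) and (e), continue if necessary along the remaining chain from one end. So these roots have type I.

**Necessity.** Let $G$ be non-cubic with no $W_4$ immersion. By Theorem 1, every vertex of degree at least 4, taken as root, has type I, II or III.

Call two even vertices *partners* if they form a tight pair. An even root of type I has a partner, namely the other vertex of $X_2$. In particular, every vertex $a$ of degree 4 has a partner. Moreover,
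$$\text{if }d(a)=4,\text{ then }b\text{ is a partner of }a\text{ exactly when }d(b)=2e(a,b).\tag{8}$$

*Suppose some root $x$ has type III.* In (IIIb) and (IIIc), $z$ has degree 4 and is the only even vertex, so these do not occur. In (IIIa), $x$ is not a partner of any $y_i$, because $d(x)\ge m(y_i)+4>2m(y_i)$. So a $y_i$ of degree 4 has a double edge to another vertex of degree 4. This requires $d(z)=4$, and can hold for only one $i$. We obtain (b) or (c).

*Suppose no root has type III.* Then every even vertex has type I, and so has a partner. Even vertices exist, since every arm and every tight triple contains one.

If $a$ has two partners $b,c$, submodularity gives $d(a)+d(\{a,b,c\})\le8$, so $d(a)=4$. By (8), $b$ and $c$ have degree 4 and are joined to $a$ by double edges. Call the components of the partner relation on the even vertices *classes*. We may assume $G$ is not a doubled cycle, which falls under (e). Then every class is a tight pair or a chain.

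**Claim.** *Either $V$ is the union of two classes, or some class misses at most three vertices.*

Suppose not. For any class $M$, take the sets (7) for a root in $M$. We have $X_2\subseteq M$ and $|M|<n-3$, so there is a first added vertex $c\notin M$. Since consecutive sets are tight, $c$ is even and sends at least half its edges to $M$.

Let $M'$ be the class of $c$. As $M\cup M'\ne V$, we have $8-2e(M,M')=d(M\cup M')\ge3$. So $c$ has degree 4 and sends two edges to $M$, and there are no other edges between $M$ and $M'$. By (8), $M'$ is a chain with end $c$. Its other two boundary edges leave its other end and avoid $M$. Hence no vertex outside $M'$ has two distinct neighbours in $M'$.

Now start from $M'$ in place of $M$. We get a vertex $c'\notin M'$ of degree 4 with two edges to $M'$. These edges must be parallel, so by (8) $c'$ is a partner of a vertex of $M'$. This contradiction proves the claim.

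If a class misses exactly three vertices, they form a tight triple. This triple contains an even vertex and its partner. By parity the third vertex is even too, and it also has a partner in the triple. So the triple is a class.

Two possibilities remain. If some class misses at most two vertices, it is a chain, and (e) holds. Otherwise $V$ is the union of two classes, each a chain with at least three vertices. No two of the four edges between them are parallel, since their ends would be partners. So (d) holds. ∎
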